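\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\p}{\mathbf p}
\newcommand{\rr}{\mathbf r}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Finitely presented quotients of free groups]{Cogrowth, spectral and isoperimetric constants of finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $n\ge2$ we determine all values of the bottom of the spectrum, the cogrowth and the isoperimetric constant of finitely presented groups on $n$ generators. Arbitrary computable weights and edge lengths are allowed. Apart from the classical bounds, the only restriction is that the value be semicomputable from the appropriate side. Every such value, including the non-computable ones, is attained by a group with solvable word problem.
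\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix $n\ge 2$ and a basis $a_1,\dots,a_n$ of the free group $F_n$. A group with $n$ marked generators is a quotient $F_n/N$, and we attach three indices to it. Each depends on a parameter in
\[
\mathcal P=\{(p_1,\dots,p_n)\mid p_i>0,\ p_1+\dots+p_n=1/2\}.
\]
For $\p\in\mathcal P$, let $\lambda_0^N(\p)$ be the bottom of the spectrum on $\ell^2(F_n/N)$ of
\[
(\Delta_\p f)(x)=f(x)-\sum_i p_i\bigl(f(xa_i)+f(xa_i^{-1})\bigr).
\]
Thus $1-\lambda_0^N(\p)$ is the spectral radius of the random walk with weights $\p$. The isoperimetric constant is $h^N(\p)=\inf |\partial A|_\p/|A|$. Here $A$ runs over the non-empty finite subsets of $F_n/N$, and $|\partial A|_\p$ counts the edges leaving $A$, with weight $p_i$ for an edge labelled $a_i^{\pm1}$. Finally, for $\rr\in\mathcal P$, give $a_i^{\pm1}$ the length $-\log r_i$. The Poincar\'e exponent, or cogrowth, is
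\[
\delta_N(\rr)=\limsup_{t\to\infty}\frac1t\log\#\{g\in N\mid |g|_\rr\le t\}.
\]

Write $\lambda_0(\p)=\lambda_0^{\{1\}}(\p)$ and $\delta(\rr)=\delta_{F_n}(\rr)$. Counting the edges of a finite subtree gives $h^{\{1\}}(\p)=1-2\max_ip_i$. The classical bounds are
\begin{equation}\label{bounds}
\begin{gathered}
0\le\lambda_0^N(\p)\le\lambda_0(\p),\qquad 0\le h^N(\p)\le 1-2\max_i p_i,\\
\delta(\rr)/2<\delta_N(\rr)\le\delta(\rr)\quad(N\ne\{1\}).
\end{gathered}
\end{equation}
See Kesten \cite{Kes} and Grigorchuk \cite{Gri}, and \cite{MYJ} for the strict inequality with general edge lengths.

Grigorchuk expressed $\lambda_0^N$ through $\delta_N$ for equal weights, and Jaerisch and Matsuzaki extended his formula to all weights. We state their result with $\p$ held fixed. For $\tau>0$, let $u_i(\tau)\in(0,1)$ solve $(u_i^{-1}-u_i)p_i=\tau$, and let $D_N(\tau)$ be the Poincar\'e exponent of $N$ for the lengths $-\log u_i(\tau)$. The function
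\[
\Lambda_\p(\tau)=1+(n-1)\tau-\sum_i\sqrt{\tau^2+4p_i^2}
\]
is strictly concave and has its maximum at some $\tau_0>0$.

\begin{theorem}[Weighted cogrowth formula \cite{JM}]\label{JM}
We have $D_{F_n}(\tau_0)=2$ and
\[
\lambda_0^N(\p)=\Lambda_\p(\tau_N),\qquad \tau_N=\min\{\tau\ge\tau_0\mid D_N(\tau)\le1\}.
\]
\end{theorem}

The formula converts one index into another, but it does not say which values occur. For subgroups that need not be normal, the growth rates fill an interval \cite{CLWY}; see also \cite{Tim}. Kassabov and Pak \cite{KP} obtained continuum many spectral radii of finitely generated groups, and asked whether a finitely presented group can have a transcendental one. Bodart and Osin \cite{BO} showed that it can. Their finitely presented examples have unsolvable word problem, and their argument does not identify the value.

In this paper we find all the values for finitely presented groups. A real number is \emph{lower} (respectively \emph{upper}) \emph{semicomputable} if it is the limit of a computable increasing (respectively decreasing) sequence of rationals. It is \emph{computable} if it is both, and a vector is computable if its entries are. Bodart and Osin observed that the spectral radius of a recursively presented group is lower semicomputable. Our main result, proved in Section 5, is that there is no other obstruction.

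\begin{theorem}\label{main1}
Let $\p\in\mathcal P$ be computable. A real number equals $\lambda_0^N(\p)$ for some finitely presented group $F_n/N$ if and only if it is upper semicomputable and lies in $[0,\lambda_0(\p)]$. The group can be chosen with solvable word problem.
\end{theorem}

The same construction settles the problem for the two geometric indices.

\begin{theorem}\label{main2}
Let $\rr\in\mathcal P$ be computable. A real number equals $\delta_N(\rr)$ for some finitely presented group $F_n/N$ with $N\neq\{1\}$ if and only if it is lower semicomputable and lies in $(\delta(\rr)/2,\delta(\rr)]$. The group can be chosen with solvable word problem.
\end{theorem}

\begin{theorem}\label{main3}
Let $\p\in\mathcal P$ be computable. A real number equals $h^N(\p)$ for some finitely presented group $F_n/N$ if and only if it is upper semicomputable and lies in $[0,1-2\max_ip_i]$. The group can be chosen with solvable word problem.
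\end{theorem}

These are counterparts for groups of the theorem of Hochman and Meyerovitch \cite{HM} on the entropies of multidimensional shifts of finite type. Results in a similar spirit are due to Grabowski \cite{Gra} for $\ell^2$-Betti numbers and to Heuer \cite{Heu} for stable commutator length in recursively presented groups.

Higman's embedding theorem does not suffice for our purpose, because it adds generators and changes the indices by an unknown amount. We proceed as follows. Section 2 shows how to approximate the indices of a group acting on a tree by data over its vertex groups. In Section 3 we join $F_n$ to a finite group by a chain of quotients, with arbitrarily long relations, along which the indices move in small steps. Section 4 gives a version of Higman's embedding that has $n$ generators and whose effect on the indices can be computed. In Section 5 a program, which knows its own code by the recursion theorem, chooses relations so as to compensate for this effect.

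For equal weights, $1-\lambda_0(\p)=\sqrt{2n-1}/n$, which tends to $0$ as $n\to\infty$. Theorem \ref{main1} therefore gives the following.

\begin{corollary}
The spectral radii of simple random walks on finitely presented groups are exactly the lower semicomputable numbers in $(0,1]$. There is a finitely presented group on two generators with solvable word problem whose spectral radius is not computable.
\end{corollary}

For the second assertion, take the value $\frac9{10}+\frac1{10}\sum_{k\in S}2^{-k}$, where $S$ is a recursively enumerable, non-recursive set of positive integers. Thus a finite presentation and a solution of the word problem do not make the norm of the reduced group $C^*$-algebra computable. The computability of such norms was studied in \cite{FNT}.

\section{A computation of $\lambda_0$ for groups acting on trees}

From now on $F=F_n$, and groups act on the right. We fix $q\in\{1,2\}$. The case $q=2$ concerns the Laplacian and the case $q=1$ the isoperimetric constant.

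A \emph{form} $M$ over a group $\Gamma$ consists of a non-empty finite set $I$ and a finite list of terms $(c,i,g,j)$, where $c>0$, $i\in I$, $g\in\Gamma$ and $j\in I\cup\{\infty\}$. We write $|M|$ for the sum of the coefficients $c$. For a $\Gamma$-set $Y$ and a finitely supported $f\colon Y\times I\to\mathbb R$, put $f(\cdot,\infty)=0$ and
\[
\E_M(f)=\sum_{(c,i,g,j)}c\sum_{y\in Y}|f(y,i)-f(yg,j)|^q .
\]
For non-empty $\Omega\subset Y$ let
\[
\lambda(M,\Omega)=\inf\{\E_M(f)\mid \operatorname{supp}f\subset\Omega\times I,\ \|f\|_q=1\}.
\]
Testing with a point mass gives $\lambda(M,\Omega)\le2|M|$. The number $\lambda(M,\Omega)$ depends only on which equations $yg=y'$ hold for $y,y'\in\Omega$ and $g$ occurring in $M$. Also, $\lambda(M,Y)$ is the infimum of the values on the orbits. In particular, if we push $M$ forward by a homomorphism $\psi\colon\Gamma\to\Gamma'$, then $\lambda(M,\Gamma')=\lambda(M,\Gamma/\ker\psi)$. In algorithms, coefficients are rational and group elements are given as words.

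Let $M_\p$ be the form over $F$ with $I=\{1\}$ and terms $(p_i,1,a_i,1)$, and set $\lambda^N(\p)=\lambda(M_\p,F/N)$. This is $\lambda_0^N(\p)$ for $q=2$. By the coarea formula it is $h^N(\p)$ for $q=1$. We write $u^g(y)=u(yg)$.

\begin{lemma}\label{basic}
Let $M$ be a form over $\Gamma$, and let $Y,Y'$ be $\Gamma$-sets.
\begin{enumerate}
\item If an equivariant map $Y\to Y'$ sends $\Omega$ into $\Omega'$, then $\lambda(M,\Omega)\ge\lambda(M,\Omega')$.
\item Let $u\ge0$ be a finitely supported unit vector in $\ell^2(Y')$ with $\|u^g-u\|_2\le\eta$ for all $g$ occurring in $M$. Then
\[
\lambda(M,Y\times Y')\le\lambda(M,Y)+10\eta|M|.
\]
\item If all point stabilizers of $Y$ are amenable, then $\lambda(M,Y)=\lambda(M,\Gamma)$.
\item If a subgroup $K$ is the increasing union of subgroups $K_k$, then $\lambda(M,K_k\backslash\Gamma)$ decreases to $\lambda(M,K\backslash\Gamma)$.
\end{enumerate}
\end{lemma}

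\begin{proof}
(1) Given $f$, let $f'(y',i)$ be the $\ell^q$-norm of $f(\cdot,i)$ on the fibre over $y'$. Then $\|f'\|_q=\|f\|_q$. Each $g$ maps fibres bijectively onto fibres, so the triangle inequality gives $\E_M(f')\le\E_M(f)$.

(2) We may assume $\eta\le1$. The function $v=u^{2/q}$ has $\|v\|_q=1$ and $\|v^g-v\|_q\le2\eta$. We have
\begin{multline*}
f(y,i)v(y')-f(yg,j)v(y'g)\\=\bigl(f(y,i)-f(yg,j)\bigr)v(y')+f(yg,j)\bigl(v(y')-v(y'g)\bigr).
\end{multline*}
Hence $\lambda(M,Y\times Y')^{1/q}\le\lambda(M,Y)^{1/q}+2\eta|M|^{1/q}$. Now use $\lambda(M,Y)\le2|M|$.

(3) We may assume $Y=K\backslash\Gamma$. One inequality is (1). A transversal identifies $\Gamma$ with $K\times Y$, with an action of the form $(k,y)g=(k\,\kappa(y,g),yg)$. Given $f$ on $Y\times I$, take a finitely supported unit vector $v\in\ell^q(K)$ that is almost invariant under the finitely many $\kappa(y,g)$ with $g$ in $M$ and $f(yg,\cdot)\ne0$. As in (2), the energy of $v\otimes f$ is arbitrarily close to that of $f$.

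(4) By (1), the sequence decreases and is bounded below by $\lambda(M,K\backslash\Gamma)$. For large $k$, a given finite subset of $K\backslash\Gamma$ lifts to a subset of $K_k\backslash\Gamma$ in which the same equations $yg=y'$ hold.
\end{proof}

Let $K\le\Gamma$ and $\Omega=Kg_1\sqcup\dots\sqcup Kg_d$. Functions on $\Omega\times I$ are functions on $K\times(\{1,\dots,d\}\times I)$. Their energy is given by a form $M_\Omega$ over $K$, which we call the \emph{restriction} of $M$. Explicitly, a term $(c,i,g,j)$ with $j\ne\infty$ yields $(c,(a,i),k,(b,j))$ whenever $g_ag=kg_b$ with $k\in K$. The differences with only one end in $\Omega\times I$ yield terms ending in $\infty$. Thus
\begin{equation}\label{restrict}
\lambda(M,\Omega)=\lambda(M_\Omega,K).
\end{equation}
For finitely generated $K\le\Gamma$, the restriction can be computed from solutions of the word problem of $\Gamma$ and the membership problem for $K$. The minimum of the values of several forms is the value of their disjoint union.

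The next lemma is a quantitative form of an argument used for asymptotic dimension and property A; compare \cite{BD,Tu}. Call a group with a finite generating set \emph{split} if it is one of the following:
\begin{itemize}
\item a free group with a basis, where the vertex group is trivial;
\item an amalgam $K_1*_CK_2$ whose generators lie in the vertex groups $K_1,K_2$;
\item an HNN extension whose generators are the stable letter and elements of the vertex group $K_1$.
\end{itemize}
Let $B(t)$ denote the ball of radius $t$ about the identity.

\begin{lemma}\label{partition}
Let $\Gamma$ be split and $k\ge1$. There is a random partition of $\Gamma$ which separates $g$ from $gg'$ with probability at most $9|g'|/k$, for all $g,g'$, and each of whose parts lies in a set $\gamma KB(k^2)$ with $\gamma\in\Gamma$ and $K$ a vertex group.
\end{lemma}

\begin{proof}
Consider first any graph with a map $\pi$ to a rooted tree which sends neighbours to equal or adjacent vertices. Let $d(x)$ be the depth of $\pi(x)$. Choose $j\in\{1,\dots,k\}$ and $t\in\{1,\dots,k^2\}$ uniformly and independently. Let $b(x)$ be the largest integer $\le d(x)$ congruent to $j$ modulo $k$, and put
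\[
i_t(x)=\max\bigl\{b(x),\ \min\{d(x')\mid \operatorname{dist}(x,x')\le t\}\bigr\}.
\]
Label $x$ by the ancestor of $\pi(x)$ at depth $i_t(x)$, and partition the vertices according to their labels. A path from $x$ to a vertex of depth at most $i_t(x)$ meets the fibre over this ancestor. So each part lies within distance $k^2$ of one fibre.

Let $x,x'$ be neighbours. Then $b(x)\ne b(x')$ with probability at most $1/k$. If $b(x)=b(x')$, then $i_{t+1}(x)\le i_t(x')\le i_{t-1}(x)$. The monotone sequence $t\mapsto i_t(x)$ takes at most $k$ values, so $i_t(x)\neq i_t(x')$ for at most $2k$ values of $t$. When $i_t(x)=i_t(x')$, the labels agree. Hence $x$ and $x'$ are separated with probability at most $3/k$.

For a free group, apply this to the identity map of the Cayley tree. For an HNN extension, use the map $g\mapsto gK_1$ from the Cayley graph to the Bass--Serre tree. For an amalgam, take the graph on $\Gamma\times\{1,2\}$ that joins $(g,1)$ to $(g,2)$, and $(g,i)$ to $(gs,i)$ for each generator $s\in K_i$. Use $\pi(g,i)=gK_i$ and restrict the partition to $\Gamma\times\{1\}$, where a generator moves a point by distance at most $3$.
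\end{proof}

\begin{proposition}\label{local}
Let $\Gamma=\Gamma_1\times\dots\times\Gamma_d\times\Gamma'$, where the $\Gamma_i$ are split and $\Gamma'$ is arbitrary. Let $M$ be a form over $\Gamma$ in which all $\Gamma_i$-components have length at most $l$. Then for every $k\ge1$,
\[
\lambda(M,\Gamma)\le\min_\Omega\lambda(M,\Omega)\le\lambda(M,\Gamma)+18\,dl|M|/k .
\]
Here $\Omega$ runs over the finitely many sets $K_1B(k^2)\times\dots\times K_dB(k^2)\times\Gamma'$, where $K_i$ is a vertex group of $\Gamma_i$.
\end{proposition}

\begin{proof}
The first inequality is clear. Partition $\Gamma$ by the product of the partitions from Lemma \ref{partition}, and let $\|f\|_q=1$. In the sum of $\E_M(f1_A)$ over the parts $A$, a separated pair $y,yg$ contributes $c(|f(y,i)|^q+|f(yg,j)|^q)$. All other contributions are as in $\E_M(f)$. The expectation of this sum is therefore at most $\E_M(f)+18\,dl|M|/k$. Every part lies in a left translate of some $\Omega$, so the sum is at least $\min_\Omega\lambda(M,\Omega)$.
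\end{proof}

For a finite set $X$, let $\Gamma\wr X=\Gamma^X\rtimes\Sym(X)$. An element $g=(c,\sigma)$ acts on $\Gamma\times X$ by $(\gamma,x)g=(\gamma c(x),x\sigma)$. For a $\Gamma$-set $V$, it acts on $V^X$ by $(vg)(x\sigma)=v(x)c(x)$. When restricting a form from $\Gamma\wr X$ to $\Gamma^X$, we use $\Sym(X)$ as the transversal. This restriction commutes with homomorphisms of $\Gamma$ applied in each coordinate.

\begin{corollary}\label{compute}
Given a finite set $X$ and a form $M$ over $F\wr X$, one can compute $\lambda(M,F\wr X)$ to any prescribed accuracy.
\end{corollary}

\begin{proof}
Restrict to $F^X$ and apply Proposition \ref{local}. What remains is to minimize an explicit Lipschitz function on the unit sphere of a finite-dimensional space.
\end{proof}

Our almost invariant vectors will be tensor products, as in \cite{JNS}. Let $u_x\ge0$, for $x\in X$, be finitely supported unit vectors in $\ell^2(V)$, and let $u=\bigotimes_x u_x\in\ell^2(V^X)$. Suppose that $g=(c,\sigma)$ and that each $c(x)$ fixes the support of $u_x$ pointwise. Then $\langle u^g,u\rangle=\prod_x\langle u_x,u_{x\sigma}\rangle$, and hence
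\begin{equation}\label{tensor}
\|u^g-u\|_2^2\le\sum_{x\in X}\|u_x-u_{x\sigma}\|_2^2 .
\end{equation}

\section{Subdivision of the free group}

We now show that $F$ can be replaced, with little effect on a given form, by a subdirect product of many groups that are each nearly amenable. Discarding these factors one at a time changes the form in small steps.

\begin{theorem}\label{subdiv}
Let $M$ be a form over $F^d$, let $\Sigma\subset F\setminus\{1\}$ be finite, and let $\eps>0$. There are normal subgroups $N_0\supset N_1\supset\dots\supset N_\kappa$ of $F$, disjoint from $\Sigma$, with the following properties. The group $F/N_0$ is finite, each $F/N_j$ embeds in $F\wr T$ for some finite set $T$, and the numbers $\mu_j=\lambda(M,(F/N_j)^d)$ satisfy
\[
\mu_j\le\mu_{j-1}+\eps\quad(1\le j\le\kappa),\qquad \mu_\kappa\ge\lambda(M,F^d)-\eps .
\]
\end{theorem}

We first construct the factors. Fix $L\ge4$, and let $w$ be a reduced word of length $L$. Take a path with vertices $0,1,\dots,L$ that reads $w$. For each maximal subpath reading a power $a_i^k$, add a new path reading $a_i^k$ from its end back to its beginning. This produces an $a_i$-cycle of length $2|k|$, and cycles with the same letter are disjoint. Let $a_i$ fix every vertex outside these cycles. We obtain an $F$-set $X_w$ with at most $2L$ points. The numbering of the original path extends to a height function $X_w\to[0,L]$ which changes by at most $1$ along each edge.

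Let $U_w$ be the free group on the set of edges $X_w\times\{a_1,\dots,a_n\}$. Define
\[
\iota_w\colon F\to U_w\wr X_w
\]
by letting $a_i$ permute $X_w$ as above, with coordinate $(x,a_i)$ at $x$. The coordinate of $\iota_w(g)$ at $x$ is then the edge path that starts at $x$ and reads $g$.

Let $e_1$ and $e_2$ be the first and last edges of the original path. Let $K_1$ be generated by all edges except $e_2$, let $K_2$ be generated by all edges except $e_1$, and let $C=K_1\cap K_2$. Then $U_w=K_1*_CK_2$. Put $V_w=K_1\backslash U_w\sqcup K_2\backslash U_w$.

\begin{lemma}\label{free}
The group $F$ acts freely on $Y=\prod_{|w|=L}V_w^{X_w}$.
\end{lemma}

\begin{proof}
Suppose that $g\ne1$ fixes a point. After conjugating and taking a power, we may assume that $g$ is cyclically reduced, has length at least $L$, and acts trivially on every $X_w$. Let $w$ be its prefix of length $L$. The coordinate of $\iota_w(g)$ at $0$ is a cyclically reduced word involving both $e_1$ and $e_2$. It is not conjugate into $K_1$ or $K_2$, so it fixes no point of $V_w$. This is a contradiction.
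\end{proof}

Let $\varrho\geq1$. By M.~Hall's separability theorem \cite{Hal}, $U_w$ has a finite quotient in which no element of $B(\varrho)\setminus C$ is sent into the image of $C$. Let $\bar K_1,\bar K_2,\bar C$ be the images of $K_1,K_2,C$ in this quotient, and put
\[
\bar U_w=\bar K_1*_{\bar C}\bar K_2,\qquad \bar V_w=\bar K_1\backslash\bar U_w\sqcup\bar K_2\backslash\bar U_w.
\]
The group $\bar U_w$ is a virtually free quotient of $U_w$. A reduced word in $B(\varrho)\setminus C$ is a product of subwords lying alternately in $K_1\setminus C$ and $K_2\setminus C$, and the images of these subwords lie outside $\bar C$. The normal form theorem therefore gives
\begin{equation}\label{deep}
g\in B(\varrho),\quad \bar g\in\bar K_i\quad\Longrightarrow\quad g\in K_i .
\end{equation}

\begin{lemma}\label{almost}
For every $\varrho$, there is a finitely supported unit vector $u\ge0$ in $\ell^2(\bar V_w^{X_w})$ with $\|u^{a_i}-u\|_2^2\le20/L$ for all $i$.
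\end{lemma}

\begin{proof}
Let $v_1,v_2\in\bar V_w$ be the two trivial cosets. Let $\theta_x$ be $0$ at heights $\le1$, be $\pi/2$ at heights $\ge L-1$, and be affine in the height in between. Put $u_x=(\cos\theta_x)1_{v_1}+(\sin\theta_x)1_{v_2}$. The edge $e_1$ fixes $v_1$, the edge $e_2$ fixes $v_2$, and all other edges fix both. So \eqref{tensor} applies, and it gives the bound $2L\pi^2/(4(L-2)^2)\le20/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{subdiv}]
Let $l$ bound the lengths of the components of the elements occurring in $M$. Choose $L\ge4$ with $10\,dl\sqrt{20/L}\,|M|\le\eps$. The number $\varrho$ will be chosen below. List the reduced words of length $L$ as $w_1,\dots,w_\kappa$. Let $N_0$ be a normal subgroup of finite index disjoint from $\Sigma$, and set
\[
N_j=N_{j-1}\cap\ker\bigl(F\to\bar U_{w_j}\wr X_{w_j}\bigr).
\]
A subgroup of finite index in $F/N_j$ embeds in a finite power of $F$. The usual embedding of a group in the wreath product over a subgroup of finite index then places $F/N_j$ in some $F\wr T$.

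The group $F/N_j$ acts on $(F/N_{j-1})\times\bar V_{w_j}^{X_{w_j}}$ with finite stabilizers. Apply Lemma \ref{basic}(3) to the $d$-th power of this action, and then Lemma \ref{basic}(2) with the vector $u^{\otimes d}$, where $u$ is given by Lemma \ref{almost}. This yields $\mu_j\le\mu_{j-1}+\eps$ for every choice of $\varrho$.

It remains to estimate $\mu_\kappa$. Put
\[
\Gamma=\Bigl(\prod_wU_w\wr X_w\Bigr)^d,\qquad\Gamma_0=\Bigl(\prod_wU_w^{X_w}\Bigr)^d,
\]
and define $\bar\Gamma,\bar\Gamma_0$ in the same way from the $\bar U_w$. Push $M$ forward to $\Gamma$ by the maps $\iota_w$, and let $M_0$ be its restriction to $\Gamma_0$. The form $M_0$ does not depend on $\varrho$, and
\[
\mu_\kappa\ge\lambda(M,\bar\Gamma)=\lambda(M_0,\bar\Gamma_0).
\]
Apply Proposition \ref{local} to $\bar\Gamma_0$, with $k$ so large that the error is at most $\eps$. This $k$ can be chosen independently of $\varrho$. We obtain a product $K\le\Gamma_0$ of vertex groups such that
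\[
\mu_\kappa+\eps\ge\lambda(M_0,\bar K\bar B)\ge\lambda(M_0,\bar K\backslash\bar K\bar B),
\]
where $B\subset\Gamma_0$ is the product of the balls of radius $k^2$.

Let $l_0$ bound the lengths of the components in $M_0$, and take $\varrho=2k^2+l_0$. By \eqref{deep}, the map $K\backslash KB\to\bar K\backslash\bar K\bar B$ is bijective, and for $g$ occurring in $M_0$ the same equations $yg=y'$ hold on both sides. Hence
\[
\mu_\kappa+\eps\ge\lambda(M_0,K\backslash KB)\ge\lambda(M_0,K\backslash\Gamma_0)=\lambda(M,K\backslash\Gamma).
\]
The group $\Gamma$ acts on $Y^d$, and $K$ fixes a point there. By Lemma \ref{free}, $F^d$ acts freely on $K\backslash\Gamma$. The last term is therefore $\lambda(M,F^d)$.
\end{proof}

We need a version that can be iterated. Let $W$ be a finitely generated free group. A \emph{model} is a homomorphism $\psi\colon W\to F\wr T$ with $T$ finite. A homomorphism $F\to F\wr T'$, applied in each coordinate, induces a homomorphism $F\wr T\to F\wr(T'\times T)$. We call its composition with $\psi$ a \emph{refinement} of $\psi$. The kernel of a model is decidable. The refinements of $\psi$ can be listed effectively, they include $\psi$, and their kernels contain $\ker\psi$. Two models \emph{agree} on $\Sigma\subset W$ if their kernels have the same intersection with $\Sigma$.

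\begin{corollary}\label{chain}
Let $\psi$ be a model, $X$ a finite set, $M$ a form over $W^X$, $\Sigma\subset W$ a finite set, and $\eps>0$. There are refinements $\psi_0,\dots,\psi_\kappa$ of $\psi$, agreeing with $\psi$ on $\Sigma$, such that $\psi_0(W)$ is finite and the numbers $\mu_j=\lambda(M,\psi_j(W)^X)$ satisfy
\[
\mu_j\le\mu_{j-1}+\eps,\qquad\mu_\kappa\ge\lambda(M,\psi(W)^X)-\eps .
\]
\end{corollary}

\begin{proof}
Push $M$ forward to $(F\wr T)^X$ and restrict it to $F^{T\times X}$. Apply Theorem \ref{subdiv} to this form and to the set of non-trivial coordinates of the elements of $\psi(\Sigma)$. Refine $\psi$ by homomorphisms $F\to F\wr T_j$ with kernels $N_j$.
\end{proof}

\section{A Higman embedding with $n$ generators}

Let $W=W_m$ be the free group of rank $m$. Fix a standard numbering of the programs that print reduced words of $W$. We arrange that at step $t\geq1$ a program prints at most one word, of length at most $t$. Let $R_e$ be the normal closure of the words printed by program $e$. Put $\tilde W=W*\langle y,z\rangle$, and let $\phi\colon\tilde W\to W$ be the retraction that kills $y$ and $z$.

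We use two published theorems.
\begin{itemize}
\item A finitely generated group with solvable word problem embeds without distortion in a finitely presented group with a recursive isoperimetric function, and hence with solvable word problem \cite[Theorem 1.1]{BORS}.
\item A subgroup of a finite direct product of finitely presented groups is finitely presented if its projection to every pair of factors has finite index \cite[Theorem A]{BHMS}.
\end{itemize}

\begin{lemma}\label{universal}
There is a finitely presented group $Q$ with solvable word problem and the following property. From $(m,e)$ one can compute a homomorphism $\beta\colon\tilde W\to Q$ with $\phi(\ker\beta)=R_e$, and an algorithm deciding membership in $\beta(\tilde W)$.
\end{lemma}

\begin{proof}
Let $C_{m,e}$ be the quotient of $\tilde W$ by the relators $w\prod_{j=1}^{100}yz^{100t+j}$, one for each word $w$ printed at a step $t$. The image under $\phi$ of their normal closure is $R_e$. The exponents of $z$ are all different, so no piece contains a whole block of $z$'s together with both neighbouring letters. A piece of the relator of step $t$ thus has length at most $402t$, while the relator is longer than $10^4t$. The presentation satisfies $C'(1/6)$, and its relators up to a given length can be listed. Dehn's algorithm solves the word problem, uniformly in $(m,e)$.

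Let $C$ be the free product of all the $C_{m,e}$. List its generators effectively as $g_1,g_2,\dots$, and put $g_0=1$. The Higman--Neumann--Neumann embedding \cite[IV.3]{LS} places $C$ in
\[
Q_0=\bigl\langle C*\langle c,d\rangle,\ s\bigm| s^{-1}d^{-i}cd^is=g_ic^{-i}dc^i\ \ (i\ge0)\bigr\rangle ,
\]
where each $g_i$ is an explicit word in $c$ and $s$. Both associated subgroups project injectively to $\langle c,d\rangle$. To decide membership in either one, project, read off the only possible expression in its generators, and test equality. Britton's lemma now solves the word problem of $Q_0$ and decides membership in each $C_{m,e}$.

Embed $Q_0$ in $Q$ by \cite{BORS}. Since $Q_0$ is undistorted and $Q$ has solvable word problem, membership in $Q_0$ is decidable. Let $\beta$ be the composition $\tilde W\to C_{m,e}\to Q$.
\end{proof}

We know nothing about the indices of $Q$. For this reason $Q$ will enter the construction only through Mihailova's subgroup \cite{Mih} of a product of two free groups. We combine that subgroup with Higman's rope trick \cite[IV.7]{LS}.

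\begin{proposition}\label{envelope}
There is an integer $\nu\geq1$ such that, for all $(m,e)$ and every normal subgroup $R\supset R_e$ of $W$, the group $H=W/R$ embeds in a group $P=P_e(R)$ generated by $H$ and $\nu$ elements $b_1,\dots,b_\nu$, with the following properties.
\begin{enumerate}
\item The group $P_e(R_e)$ is finitely presented.
\item There is an algorithm for the word problem of $P$.
\item There is an algorithm which, given a finite set $X$, a form $M$ over $P\wr X$ and a rational $\eps>0$, returns a form $M'$ over $W^X$ with
\[
\lambda(M,P\wr X)\le\lambda(M',H^X)\le\lambda(M,P\wr X)+\eps .
\]
\end{enumerate}
Both algorithms take $(m,e)$ as part of their input, and depend on $R$ only through an oracle for membership in $R$.
\end{proposition}

\begin{proof}
Write $Q$ as a quotient of a free group $F(Z)$ with $Z$ finite. Let $\Pi=F(Z)\times F(Z)$, and let $\Theta\le\Pi$ consist of the pairs whose entries have the same image in $Q$. It is generated by the diagonal and the pairs $(w,1)$, where $w$ is a defining relator of $Q$. Thus $\Theta$ is finitely generated, and membership in it is decidable. The double
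\[
\hat\Pi=\Pi*_\Theta\Pi'
\]
is finitely presented, and reduced forms in it can be computed. A prime denotes the second copy.

Lift $\beta$ to $\hat\beta\colon\tilde W\to F(Z)$, and put $j(w)=(\hat\beta(w),1)$ and $J=j(\tilde W)$. Then $J\cap\Theta=j(\ker\beta)$. By the normal form theorem, the subgroup $D=\langle J,J'\rangle$ of $\hat\Pi$ is $J*_{J\cap\Theta}J'$. Since $\ker j\subset\ker\beta$ and $\phi(\ker\beta)\subset R$, there is a homomorphism $\chi\colon D\to H$ with $\chi(j(w))=\phi(w)R$ and $\chi(J')=1$. Define the HNN extension
\[
P=\bigl\langle\hat\Pi\times H,\ t\bigm| t^{-1}(g,1)t=(g,\chi(g))\ \ (g\in D)\bigr\rangle .
\]
The elements $b_i$ are $t$ and the $4|Z|$ generators of $\hat\Pi$.

(1) Take the relations of $\hat\Pi$, the relations saying that its generators commute with those of $W$, and
\[
t^{-1}j(w)t=j(w)\phi(w),\qquad t^{-1}j(w)'t=j(w)'
\]
for $w$ in a basis of $\tilde W$. These finitely many relations imply the displayed ones for all $w\in\tilde W$. If $w\in\ker\beta$, then $j(w)=j(w)'$, and so $\phi(w)=1$. Hence they imply all the relations in $R_e$, and they present $P_e(R_e)$.

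(2) We first decide whether $g\in\hat\Pi$ lies in $D$. If $g\in\Theta$, this holds exactly when $g\in J$. That is decidable, since $J$ is a finitely generated subgroup of the free group $F(Z)\times1$. Otherwise, suppose that the first syllable of a reduced form of $g$ is $(w_1,w_2)\in\Pi$; the case of $\Pi'$ is the same. If $g\in D$, this syllable lies in $J\Theta$. This condition says that $w_1w_2^{-1}$ represents an element of $\beta(\tilde W)$, which we can decide. If it holds, we find by search an element of $J$ whose product with $g$ has fewer syllables, and continue with that product.

For $g\in D$, a search expresses $g$ in the generators of $D$ and so gives a word for $\chi(g)$. With the oracle we can therefore decide membership in both associated subgroups. Britton's lemma then solves the word problem of $P$ and decides membership in $\hat\Pi\times H$.

(3) Restrict $M$ to $P^X$. Then apply Proposition \ref{local} and \eqref{restrict} three times, with error $\eps/3$ each time, along
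\[
P^X,\qquad(\hat\Pi\times H)^X,\qquad(F(Z)\times F(Z)\times H)^X,\qquad H^X.
\]
At the second step, identify $\Pi'$ with $\Pi$ and take the disjoint union of the resulting forms. The required word and membership problems were solved above. Finally, read the words of the last form as elements of $W^X$.
\end{proof}

We next return to $n$ generators by placing the generators of $P$ along a cycle, in the manner of \cite{NN}. Let $L\ge1$, let $\ell>(\nu+1)L+2$ be odd, and put
\[
X=\mathbb Z/\ell\mathbb Z\sqcup\{o,o'\},\qquad X_*=\{(\nu+1)L+1,\dots,\ell-1\}.
\]
Take $m=(n-1)|X_*|$, and write the basis of $W$ as $w_{x,i}$ with $x\in X_*$ and $2\le i\le n$. For $2\le i\le n$, define $c_i\in P^X$ by
\[
c_i(x)=w_{x,i}\quad(x\in X_*),\qquad c_2(jL)=b_j\quad(1\le j\le\nu),
\]
all other coordinates being trivial. Define a homomorphism $F\to P\wr X$ by
\begin{equation}\label{marking}
\begin{gathered}
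a_1\mapsto(0\ 1\ \cdots\ \ell-1)(o\ o'),\\
a_2\mapsto(c_2,(o'\ 0)),\qquad a_i\mapsto(c_i,1)\quad(i\ge3).
\end{gathered}
\end{equation}
Let $N_e(R)$ be its kernel.

\begin{proposition}\label{ngen}
Let $R\supset R_e$, $N=N_e(R)$ and $\p\in\mathcal P$.
\begin{enumerate}
\item If $R=R_e$, then $F/N$ is finitely presented.
\item If $W/R$ is finite, then $\lambda^N(\p)\le8\sqrt{(\nu+1)/L}$.
\item If $R=\{1\}$, then $\lambda^N(\p)\ge\lambda^{\{1\}}(\p)-((\nu+1)L+5)/|X|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G\cong F/N$ be the image of \eqref{marking}.

(1) The image of $a_1^\ell$ is $(o\ o')$, and its conjugate by $a_2$ is $(o\ 0)$. Conjugating by powers of $a_1^2$ gives $(o\ x)$ for all $x\in\mathbb Z/\ell\mathbb Z$. Hence $\Sym(X)\subset G$ and $c_i\in G$. Multiplying $c_i$ by the inverse of its conjugate under $(o\ x)$ gives the element with $c_i(x)$ at $x$, its inverse at $o$, and $1$ elsewhere. These two coordinates can be moved to any two positions, and the $c_i(x)$ generate $P$. Since $|X|\ge3$, the subgroup $G\cap P^X$ maps onto every pair of factors. It is finitely presented by \cite{BHMS}, and it has finite index in $G$.

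(2) Let $V$ be the disjoint union of $H\backslash P$ and the sets $\langle b_j\rangle\backslash P$, with trivial cosets $v_0,v_1,\dots,v_\nu$. Put $v_{\nu+1}=v_0$. The action of $G$ on $V^X$ has amenable stabilizers. For $0\le j\le\nu$ and $0\le k\le L$ let
\[
u_{jL+k}=\cos\frac{\pi k}{2L}\,1_{v_j}+\sin\frac{\pi k}{2L}\,1_{v_{j+1}},
\]
and let $u_x=1_{v_0}$ for all other $x$. By \eqref{tensor}, the vector $u=\bigotimes_x u_x$ is fixed by $a_2,\dots,a_n$, and $\|u^{a_1}-u\|_2\le\frac\pi2\sqrt{(\nu+1)/L}$. Apply Lemma \ref{basic}(3), and then Lemma \ref{basic}(2) with $Y$ a point and $|M_\p|=1/2$.

(3) Consider the Schreier graph of $F$ on $P\times X$. The graph induced on $X_*$ is a segment with loops. The loops carry the elements $w_{x,i}$, which freely generate a subgroup of $P$. So each component of the graph induced on $P\times X_*$ is isomorphic, with its labels, to a subtree of the Cayley graph of $F$. Hence $\lambda(M_\p,P\times X_*)\ge\lambda^{\{1\}}(\p)$.

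Let $f$ be a finitely supported unit vector in $\ell^q(G)$. For $x\in X$, push it forward along $g\mapsto(1,x)g$, as in Lemma \ref{basic}(1), to a unit vector $f_x$ on $P\times X$. Let $X'$ consist of $X\setminus X_*$ and the two ends of $X_*$, and let $m_x=\|f_x1_{P\times X'}\|_q^q$. Cutting $f_x$ off outside $P\times X_*$ adds at most $m_x$ to its energy and removes at most $m_x$ from $\|f_x\|_q^q$. More precisely, the first change is bounded by the mass over the two ends, and the second is the mass over $X\setminus X_*$. As $\lambda^{\{1\}}(\p)\le1$, we get
\[
\E_{M_\p}(f)\ge\E_{M_\p}(f_x)\ge\lambda^{\{1\}}(\p)-m_x .
\]
Each element of $G$ permutes $X$, so $\sum_xm_x=|X'|=(\nu+1)L+5$. Averaging over $x$ proves the claim.
\end{proof}

\section{Realization of semicomputable numbers}

We treat the three indices together. Let $\Phi$ be a real function on the normal subgroups of $F$, and let $\mathcal I$ be an open interval with $\Phi(\{1\})\le\inf\mathcal I$ and $\Phi(F)\ge\sup\mathcal I$. A \emph{test} for rationals $s<s'$ in $\mathcal I$ consists of a rational $\p\in\mathcal P$ and rationals $\lambda_-<\lambda_+$ such that, for every $N$,
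\begin{equation}\label{test}
\Phi(N)\le s\ \Longrightarrow\ \lambda^N(\p)\ge\lambda_+,\qquad
\Phi(N)\ge s'\ \Longrightarrow\ \lambda^N(\p)\le\lambda_- .
\end{equation}
We call $\Phi$ \emph{testable} on $\mathcal I$ if a test can be computed from $(s,s')$.

\begin{lemma}\label{testable}
Let $\p_0,\rr\in\mathcal P$ be computable. Then $N\mapsto-\lambda^N(\p_0)$ is testable on $(-\lambda^{\{1\}}(\p_0),0)$. For $q=2$, the function $N\mapsto\delta_N(\rr)$ is testable on $(\delta(\rr)/2,\delta(\rr))$.
\end{lemma}

\begin{proof}
The first assertion follows from $|\lambda^N(\p)-\lambda^N(\p_0)|\le4\|\p-\p_0\|_1$.

For the second, search for a rational $\p$ and positive rationals $\tau_1<\tau_2$ such that
\[
\Lambda_\p'(\tau_1)<0,\qquad r_i^{s'}<u_i(\tau_2)<u_i(\tau_1)<r_i^{s}\quad\text{for all }i.
\]
To see that they exist, put $\sigma=(s+s')/2$ and take $p_i$ proportional to $(r_i^{-\sigma}-r_i^\sigma)^{-1}$. Then $u_i(\tau)=r_i^\sigma$ for some $\tau$ and all $i$. Since $D_F(\tau)=\delta(\rr)/\sigma<2$, we have $\tau>\tau_0$. The required inequalities are open conditions, so a small perturbation of $\p$ and $\tau$ gives rational solutions.

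If $\delta_N(\rr)\le s$, then $D_N(\tau_1)\le1$, and Theorem \ref{JM} gives $\lambda_0^N(\p)\ge\Lambda_\p(\tau_1)$. If $\delta_N(\rr)\ge s'$, then $D_N(\tau_2)>1$, and it gives $\lambda_0^N(\p)\le\Lambda_\p(\tau_2)$. Any rationals with $\Lambda_\p(\tau_2)<\lambda_-<\lambda_+<\Lambda_\p(\tau_1)$ complete the test.
\end{proof}

\begin{theorem}\label{abstract}
Let $\Phi$ be testable on $\mathcal I$, and let $\alpha\in\mathcal I$. Then $\alpha=\Phi(N)$ for some finitely presented group $F/N$ if and only if $\alpha$ is lower semicomputable. In that case $F/N$ can be chosen with solvable word problem.
\end{theorem}

\begin{proof}
Suppose that $F/N$ is finitely presented and $\Phi(N)=\alpha$. We can enumerate finitely generated subgroups $K_k$ increasing to $N$, and membership in $K_k$ is decidable uniformly in $k$. By Lemma \ref{basic}(4), $\lambda^N(\p)$ is the infimum of $\lambda(M_\p,\Omega)$ over all $k$ and all finite $\Omega\subset K_k\backslash F$. Fix a rational interval in $\mathcal I$ around $\alpha$. We can then enumerate the pairs $s<s'$ in this interval whose tests satisfy $\lambda^N(\p)<\lambda_+$. By \eqref{test}, the supremum of these $s$ is $\alpha$. Thus $\alpha$ is lower semicomputable.

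Conversely, let $\alpha_0<\alpha_1<\cdots$ be a computable sequence of rationals in $\mathcal I$ with limit $\alpha$. Fix rationals $\omega<\omega'$ in $\mathcal I$ with $\alpha<\omega$.

\medskip
\emph{Step 1: choice of $X$.} Write $\Phi_e(R)=\Phi(N_e(R))$ for $R\supset R_e$. The test for $(\omega,\omega')$ has $\lambda_+>\lambda_-\ge\lambda^F(\p)=0$. By Proposition \ref{ngen}(2), we can fix $L$ so that, whatever $\ell$ and $e$ are,
\begin{equation}\label{top}
\Phi_e(R)>\omega\quad\text{if $R\supset R_e$ and $W/R$ is finite.}
\end{equation}
The test for $(\alpha_0,\alpha_1)$ has $\lambda^{\{1\}}(\p)>\lambda_-$. By Proposition \ref{ngen}(3), we can then fix $\ell$ so that
\begin{equation}\label{bottom}
\Phi_e(\{1\})<\alpha_1\quad\text{if }R_e=\{1\}.
\end{equation}
This determines $X$ and $W$, independently of $e$.

Let $\pi=(s,s')$ have the test $(\p,\lambda_-,\lambda_+)$. Run the algorithm of Proposition \ref{envelope}(3) with oracle $R$ on the image of $M_\p$ under \eqref{marking}, with $\eps=(\lambda_+-\lambda_-)/3$. If it returns a form, call that form $M_\pi(R)$ and put
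\[
v_\pi(R)=\lambda\bigl(M_\pi(R),(W/R)^X\bigr)-\tfrac12(\lambda_-+\lambda_+).
\]
These depend on $e$, which we omit from the notation. The algorithm can be run for any normal subgroup $R$. When $R\supset R_e$ it halts, and \eqref{test} gives
\begin{equation}\label{sign}
\Phi_e(R)\le s\ \Longrightarrow\ v_\pi(R)>0,\qquad \Phi_e(R)\ge s'\ \Longrightarrow\ v_\pi(R)<0 .
\end{equation}
If $R$ is the kernel of a given model and the algorithm returns a form, then $v_\pi(R)$ can be computed to any accuracy by Corollary \ref{compute}.

\medskip
\emph{Step 2: intermediate values.} Let $\psi$ be a model with $\ker\psi\supset R_e$, and let $\Sigma\subset W$ be finite. Let $s<s'\le\omega$ be rationals in $\mathcal I$ with $\Phi_e(\ker\psi)<s'$. We claim that some refinement $\psi'$ agrees with $\psi$ on $\Sigma$ and satisfies
\[
s<\Phi_e(\ker\psi')<s'.
\]

If $\Phi_e(\ker\psi)>s$, take $\psi'=\psi$. Otherwise put $\pi=(s,s')$ and $M=M_\pi(\ker\psi)$, with $\eps$ as in Step 1. Add to $\Sigma$ the finitely many words submitted to the oracle in the computation of $M$. Corollary \ref{chain} gives refinements $\psi_0,\dots,\psi_\kappa$, and for each of their kernels the algorithm returns the same form $M$. Let $\xi_j$ be the value of $\lambda^N(\p)$ for $N=N_e(\ker\psi_j)$. Proposition \ref{envelope}(3), Corollary \ref{chain} and \eqref{test} give
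\[
\xi_j\le\xi_{j-1}+2\eps,\qquad\xi_\kappa\ge\lambda_+-2\eps>\lambda_- ,
\]
while $\xi_0\le\lambda_-$ by \eqref{top}. The first $j$ with $\xi_j>\lambda_-$ therefore has $\xi_j<\lambda_+$. By \eqref{test}, the refinement $\psi_j$ is as claimed.

\medskip
\emph{Step 3: the program.} Enumerate the pairs of rationals $s<s'$ in $[\alpha_0,\omega]$ as $\pi_1,\pi_2,\dots$. We describe a procedure with a parameter $e$. It begins with an injective model $\psi^0\colon W\to F$. At stage $k\ge1$ it searches for a refinement $\psi^k$ of $\psi^{k-1}$, with kernel $R^k$, such that the following hold.
\begin{enumerate}
\item[(a)] The number $v_\pi(R^k)$ is defined and negative for $\pi=(\alpha_{k-1},\alpha_k)$.
\item[(b)] The number $v_\pi(R^k)$ is defined and positive for $\pi=(\alpha_{k+1},\alpha_{k+2})$, and for each $\pi_j=(s,s')$ with $j\le k$ and $s\ge\alpha_{k+1}$.
\item[(c)] The models $\psi^k$ and $\psi^{k-1}$ agree on all words of length at most $k$, and on all words submitted to the oracle in verifying (a) and (b) for $\psi^1,\dots,\psi^{k-1}$.
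\end{enumerate}
When these conditions hold, they can be verified in finite time. All refinements are examined in parallel, so the search succeeds if a suitable one exists. Once $\psi^k$ has been found, the procedure starts to print the elements of $R^k$, alongside its other tasks.

By Kleene's recursion theorem \cite[\S11.2]{Rog}, there is an $e$ such that program $e$ prints the same set of words as the procedure with parameter $e$. Fix this $e$.

Every stage is completed. Suppose instead that $k$ is the first stage that is not. Then $R_e=R^{k-1}$, where $R^0=\{1\}$. So \eqref{sign} holds for the kernel of every refinement of $\psi^{k-1}$. We have $\Phi_e(R^{k-1})<\alpha_{k+1}$: this follows from \eqref{bottom} if $k=1$, and from (b) at stage $k-1$ if $k>1$. Step 2 now gives a refinement which satisfies (c) and whose kernel $R$ satisfies $\alpha_k<\Phi_e(R)<\alpha_{k+1}$. By \eqref{sign}, it also satisfies (a) and (b). The search therefore succeeds, which is a contradiction.

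\medskip
\emph{Step 4: the limit.} We now have $R_e=\bigcup_kR^k$. Put $N=N_e(R_e)$. The group $F/N$ is finitely presented by Proposition \ref{ngen}(1). By (c), a word of length at most $k$ lies in $R_e$ exactly when it lies in $R^k$. So $R_e$ is decidable, and $F/N$ has solvable word problem by Proposition \ref{envelope}(2).

Condition (c) also shows that $M_\pi(R_e)=M_\pi(R^k)$ for every pair $\pi$ used at stage $k$. For $\pi=(\alpha_{k-1},\alpha_k)$, Lemma \ref{basic}(1) and (a) give $v_\pi(R_e)\le v_\pi(R^k)<0$. Applying \eqref{sign} to $R_e$ yields $\Phi(N)>\alpha_{k-1}$. Hence $\Phi(N)\ge\alpha$.

Finally, let $\pi=(s,s')$ be a rational pair with $\alpha\le s<s'\le\omega$. It is used in (b) at every sufficiently late stage. Lemma \ref{basic}(4), applied to the subgroups $(R^k)^X$ of $W^X$, gives
\[
v_\pi(R_e)=\lim_{k\to\infty}v_\pi(R^k)\ge0 .
\]
By \eqref{sign}, $\Phi(N)<s'$. Letting $s'$ decrease to $\alpha$, we obtain $\Phi(N)=\alpha$.
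\end{proof}

\begin{proof}[Proof of Theorems \ref{main1}, \ref{main2} and \ref{main3}]
By \eqref{bounds}, no value outside the stated intervals occurs. For interior points, apply Theorem \ref{abstract} to the functions in Lemma \ref{testable}. We take $q=2$ for Theorems \ref{main1} and \ref{main2}, and $q=1$ for Theorem \ref{main3}.

The endpoints that belong to the intervals are attained by $N=\{1\}$ or $N=F$, and they are computable. Indeed, $\lambda_0(\p)=\max\Lambda_\p$, and $\delta(\rr)$ is the root of $\sum_ir_i^s/(1+r_i^s)=1/2$ by \cite{JM}.
\end{proof}

\begin{remark}
The groups constructed here contain $\mathbb Z^2$. The method therefore gives no information on the values taken by hyperbolic groups, such as the spectral radius of a closed surface group.
\end{remark}

\end{document}
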